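# A short proof of the many-body Fu–Kane–Mele theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann, Bols and Rahnama extended the Fu–Kane–Mele index to interacting, stably short-range entangled states of two-dimensional lattice fermions. We give a short proof of their theorem. Flux is inserted by an explicit average over a circle. A count of excitations shows that all ways of inserting flux give the same index, and each property of the index then follows by choosing a convenient one. Beyond textbook facts, the only input is the Lieb–Robinson bound. The proof applies to all invertible states. In particular, it identifies the index with the Fu–Kane–Mele index for every quasi-free state of class AII, without assuming short-range entanglement.

## 1. The theorem

### Setting

We use the setting of [1]. Composition of maps is written by juxtaposition, so $\psi\alpha=\psi\circ\alpha$. On $\mathbb Z^2$ we use the maximum norm $|x|$, with closed balls $B(x,r)$.

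**Symmetries.** Let $\mathcal A$ be the CAR algebra over $\ell^2(\mathbb Z^2;\mathbb C^d)$, and let $\mathcal A_X$ be the subalgebra of a region $X$. The charges $Q_x=\sum_i a_{x,i}^*a_{x,i}$, $x\in X$, generate automorphisms $\rho^X_\phi$. Put $\rho_\phi=\rho_\phi^{\mathbb Z^2}$ and $\theta=\rho_\pi$. Elements and states are *even* if they are $\theta$-invariant. Stacking (the graded tensor product) is denoted by $\otimes$.

*Time reversal* is an antilinear automorphism $\tau$ with $\tau^2=\theta$, $\tau(\mathcal A_X)=\mathcal A_X$ and $\tau(Q_x)=Q_x$. Thus $\tau\rho^X_\phi=\rho^X_{-\phi}\tau$, and in particular $\tau$ commutes with $\rho^X_\pi$. Put $\psi^\tau(A)=\overline{\psi(\tau(A))}$. A state $\omega$ is *symmetric* if $\omega^\tau=\omega=\omega\rho_\phi$ for all $\phi$.

**Dynamics.** A positive non-increasing function $f$ on $[0,\infty)$ is *rapid* if $f(r)=O(r^{-\infty})$, that is, if it decays faster than every power. Set
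$$L_x(f)=\{A\text{ even}:\ \|A\|\le f(0),\ \operatorname{dist}(A,\mathcal A_{B(x,r)})\le f(r)\text{ for all }r\}.$$
An *interaction* $F$ is a family of self-adjoint elements $F_x(s)\in L_x(f)$, norm continuous in $s$, with one rapid $f$ for all $x$ and all $s$ in any bounded interval. Its derivation and its flow are given by
$$\delta^{F(s)}=i\sum_x[F_x(s),\,\cdot\,],\qquad \partial_s\alpha^F_s=\alpha^F_s\delta^{F(s)},\qquad\alpha^F_0=\mathrm{id}.$$
The $\alpha^F_s$ are called *locally generated automorphisms* (LGAs). The interaction $F^X$ keeps only the terms with $x\in X$. We call $F$ and its flow *symmetry preserving* if $\rho_\phi(F_x(s))=F_x(s)=-\tau(F_x(s))$. The flow then commutes with $\rho_\phi$ and $\tau$.

**States.** A *product state* is an even state whose restriction to each site is pure. A state is *short-range entangled* (SRE) if it equals $\omega_0\alpha$ for a product state $\omega_0$ and an LGA $\alpha$. A pure even state $\omega$ is *invertible* if $\omega\otimes\omega'$ is SRE for some pure even state $\omega'$ of an auxiliary system. It is *stably SRE* if $\omega'$ can be taken to be a product state.

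Two symmetric states are *stably equivalent* if, after each is stacked with a symmetric product state, they differ by a symmetry preserving LGA.

**Free fermions.** A one-particle operator $0\le S\le1$ defines the quasi-free state
$$\omega_S\big(a^*(u_k)\cdots a^*(u_1)a(v_1)\cdots a(v_l)\big)=\delta_{kl}\det\big(\langle v_p,Su_q\rangle\big)_{p,q},\tag{1}$$
which is pure when $S$ is a projection. Let $\tau(a(u))=a(\mathcal Tu)$, where $\mathcal T$ is an on-site antiunitary with $\mathcal T^2=-1$. An *AII state* is a state $\omega_P$, where the projection $P$ commutes with $\mathcal T$ and $\|P(x,y)\|=O(|x-y|^{-\infty})$. (Exponential decay is assumed in [1].)

Let $U=\{x_2>0\}$ and $R=\{x_1>0\}$ be the upper and right half-planes. Insert a flux $\phi$ into $H=1-P$ by
$$H_\phi(x,y)=\begin{cases}e^{-i\phi(\chi_U(x)-\chi_U(y))}H(x,y)&\text{if }x,y\notin R,\\ H(x,y)&\text{otherwise.}\end{cases}\tag{2}$$
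As in [1, 6], the Fu–Kane–Mele index [7, 8] is the spectral flow through any $\mu\in(0,1)$:
$$\mathrm{FKM}(P)=\mathrm{SF}_\mu\big([0,\pi]\ni\phi\mapsto H_\phi\big)\bmod 2.$$

In (2), only bonds that cross the negative horizontal axis carry a phase. This restriction is omitted in the formula displayed in [1, §2.5], but it is the half-line gauge used in [1, Appendix C]. The sign of $\phi$ is immaterial, since $H_{-\phi}=\mathcal TH_\phi\mathcal T^{-1}$.

> **Theorem.** There is a map $\operatorname{Ind}$ from symmetric invertible states to $\{\pm1\}$ with the following properties.
>
> (a) $\operatorname{Ind}(\omega)=1$ for every symmetric product state $\omega$.
>
> (b) $\operatorname{Ind}(\omega_1\otimes\omega_2)=\operatorname{Ind}(\omega_1)\operatorname{Ind}(\omega_2)$.
>
> (c) Stably equivalent states have the same index.
>
> (d) Every AII state $\omega_P$ is invertible, and $\operatorname{Ind}(\omega_P)=(-1)^{\mathrm{FKM}(P)}$.

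### Previous work

The idea that the invariant detects whether a $\pi$-flux binds a Kramers pair is due to Qi–Zhang [13] and Ran–Vishwanath–Lee [14]. Bachmann, Bols and Rahnama [1] made it rigorous. Their main theorem is the statement above restricted to symmetric stably SRE states. They showed that translation-invariant AII states are stably SRE, and left this open for general AII states.

I know of no other proof. Mazhar and Shapiro [10, Remark A.5] express the invariant as an index of a pair of pure states, but refer to [1] for independence of choices, multiplicativity and invariance. Flux insertion in invertible states is used for the Hall conductance in [3, 9].

### What is new

The index is the one of [1]. The new proof replaces the four long parts of that paper as follows.

| Step | In [1] | Here |
|---|---|---|
| Inserting flux | Symmetric parent Hamiltonian; infinite-volume quasi-adiabatic theorem | The explicit average (6) |
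| Comparing flux states | Entropy inequalities; an almost local transitivity theorem | A count of excitations (Proposition 3) |
| Independence of choices | Separate arguments for the Hamiltonian, the half-line, the ancilla and the free-fermion protocol | The same Proposition 3 |
| Free fermions | Kato flow; Combes–Thomas and trace-class estimates; index of a pair of projections; Shale–Stinespring | The elementary identities (8) and (9) |

The extension to invertible states, and hence to all AII states, also goes beyond [1].

Several ideas are borrowed. Averaging a charge so that it no longer excites the state is used in [2, 9], and taking a partial expectation in the inverse state follows [9]. The count of excitations is the classical number-operator criterion for Fock representations (see [5, §5.2]). The use of finite-volume parities, the use of $U(1)$ symmetry in Lemma 4, and the splitting of an LGA in the proof of (c) adapt ideas from [1]. No result of [1] is used in the proof.

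## 2. Agreement at infinity

The maps below may depend on times and fluxes in bounded intervals. **All bounds, including those in the next two definitions, are required to be uniform in these parameters.**

A map $\Phi$ is *local* if for every rapid $f$ there is a rapid $g$ with $\Phi(L_x(f))\subset L_x(g)$ for all $x$. Two maps *agree on* $C\subset\mathbb Z^2$, written $\Phi\approx\Phi'$ on $C$, if for every rapid $f$
$$\sup_{A\in L_x(f)}\|\Phi(A)-\Phi'(A)\|=O(|x|^{-\infty})\qquad(x\in C).$$

We use the following standard consequence of the Lieb–Robinson bound [11].

**(LR)** *Every interaction has a unique flow, and $\alpha^F_s$ and $(\alpha^F_s)^{-1}$ are local.*

For exactly this decay class, see [4, Lemma 2.10]. To match the notation there, write $F_x$ as a telescoping sum of terms supported in the balls $B(x,r)$.

Time reversal is a local contraction, and so is any state if we regard its values as multiples of $1$. Another example is the partial expectation in an even state $\psi'$,
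$$E_{\psi'}:\mathcal A\otimes\mathcal A'\to\mathcal A,\qquad E_{\psi'}(AA')=\psi'(A')A.$$
It is a $*$-preserving $\mathcal A$-bimodule map, it sends $L_x(f)$ into $L_x(f)$, and $\psi E_{\psi'}=\psi\otimes\psi'$.

**Lemma 1.** *Let $F,G$ be interactions and let $C\subset\mathbb Z^2$.*

1. *Consider a composite of local contractions and derivations $\delta^F$. If one factor is replaced by another such map that agrees with it on $C$, then the two composites agree on $C$.*
2. *If $\operatorname{dist}(x,X\triangle Y)\ge|x|$ for all $x\in C$, then $\delta^{F^X}\approx\delta^{F^Y}$ on $C$.*
3. *If $\delta^F\approx\delta^G$ on $C$, then $\alpha^F_t\approx\alpha^G_t$ on $C$, and likewise for the inverses.*

*Proof.* Let $A\in L_x(f)$. Approximating $A$ and $F_y$ by even elements in balls of radius $|x-y|/3$ gives
$$\|[F_y,A]\|\le g(|x-y|),$$
with $g$ rapid and independent of $x,y,A$. Summing over $y\in X\triangle Y$ proves part 2.

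The same bound shows that $\delta^F$ is local. Indeed, the terms with $|y-x|>r/2$ sum to $O(r^{-\infty})$, and each of the other $O(r^2)$ terms lies within $O(r^{-\infty})$ of $\mathcal A_{B(x,r)}$. Taking the geometric mean of the bound with $\|[F_y,A]\|\le2\|F_y\|\|A\|$ and summing over $y$, we also get
$$\|\delta^F(A)\|\le c_f\|A\|^{1/2}\qquad(A\in L_x(f)).$$
In part 1, the factors that act first therefore keep the argument in some $L_x(f')$. The replacement creates an error in some $L_x(f'')$, of norm $O(|x|^{-\infty})$. Each remaining factor sends such an error to an error of the same kind.

Part 3 follows from part 1, (LR) and Duhamel's formula
$$\alpha^F_t-\alpha^G_t=\int_0^t\alpha^F_s\,(\delta^{F(s)}-\delta^{G(s)})\,(\alpha^G_s)^{-1}\alpha^G_t\,ds .$$
For the inverses, $\beta\approx\gamma$ gives $\beta^{-1}=\beta^{-1}\gamma\gamma^{-1}\approx\gamma^{-1}$. ∎

Cover the plane by the four cones
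$$C_\leftarrow=\{x_1=-|x|\},\quad C_\rightarrow=\{x_1=|x|\},\quad C_\downarrow=\{x_2=-|x|\},\quad C_\uparrow=\{x_2=|x|\}.$$
Lemma 1 gives the following rule.

**Cone rule.** Up to $\approx$, in derivations and flows restricted to $R$ or $U$, one may replace

- $R$ by $\emptyset$ on $C_\leftarrow$, and $R$ by $\mathbb Z^2$ on $C_\rightarrow$;
- $U$ by $\emptyset$ on $C_\downarrow$, and $U$ by $\mathbb Z^2$ on $C_\uparrow$.

## 3. Relative parity and the Kramers phase

Let $\psi$ be a pure even state with GNS space $\mathcal H$ and vector $\Psi$. We omit the representation from the notation. Parity is implemented by the unitary involution $\Theta_\psi:A\Psi\mapsto\theta(A)\Psi$.

Write $\psi'\simeq\psi$ if $\psi'$ is given by a unit vector $\Psi'\in\mathcal H$, that is, if the two GNS representations are equivalent. If $\psi'$ is also even, Schur's lemma gives
$$\Theta_{\psi'}=\epsilon(\psi,\psi')\,\Theta_\psi,\qquad \epsilon(\psi,\psi')=\langle\Psi',\Theta_\psi\Psi'\rangle\in\{\pm1\}.$$
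This is the *relative parity*, called the index of the pair in [10].

If $\psi^\tau\simeq\psi$, then $\tau$ is implemented on $\mathcal H$ by an antiunitary $T$. This operator is unique up to a phase, so by antilinearity $T^2$ is unique. Since $T^2$ implements $\theta$,
$$T^2=\kappa(\psi)\,\Theta_\psi$$
for a phase $\kappa(\psi)$. We record four elementary properties, valid whenever the terms are defined.

**(S1)** We have $\epsilon(\psi,\psi'')=\epsilon(\psi,\psi')\epsilon(\psi',\psi'')$ and $\kappa(\psi')=\epsilon(\psi,\psi')\kappa(\psi)$. This is immediate from the definitions.

**(S2)** If $\psi^\tau=\psi$, then $\kappa(\psi)=1$. Indeed, one can take $TA\Psi=\tau(A)\Psi$.

**(S3)** Composing the states with an automorphism $\beta$ preserves $\simeq$ and $\epsilon$ if $\beta$ commutes with $\theta$. It preserves $\kappa$ if $\beta$ commutes with $\tau$. To see this, compose the representation with $\beta$ and keep the same vectors, $\Theta_\psi$ and $T$.

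**(S4)** A stack of pure even states is pure and even. If $\psi_1'\otimes\psi_2\simeq\psi_1\otimes\psi_2$, then $\psi_1'\simeq\psi_1$, with the same relative parity. If $\kappa(\psi_1)=\pm1$, then $\kappa(\psi_1\otimes\psi_2)=\kappa(\psi_1)\kappa(\psi_2)$.

To check (S4), represent the stack on $\mathcal H_1\otimes\mathcal H_2$, with the two sets of generators acting as $a\otimes1$ and $\Theta_{\psi_1}\otimes a$. This representation is irreducible, with GNS vector $\Psi_1\otimes\Psi_2$ and parity $\Theta_{\psi_1}\otimes\Theta_{\psi_2}$. If $\psi_1'\otimes\psi_2$ is a vector state here, then $\psi_1'$ is given by a density matrix on $\mathcal H_1$, and hence, being pure, by a vector $\Psi_1'$. Then $\Psi_1'\otimes\Psi_2$ represents $\psi_1'\otimes\psi_2$, so the relative parities coincide. Finally, if $\kappa(\psi_1)=\pm1$, then $T_1$ commutes with $\Theta_{\psi_1}=\pm T_1^2$. Hence $T_1\otimes T_2$ implements time reversal on the stack, and its square is $T_1^2\otimes T_2^2$.

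## 4. Existence and uniqueness of flux families

Fix a symmetric invertible state $\omega$.

**Definition.** A *flux family* for $\omega$ over a compact interval $I$, possibly a single point, is a weak-$*$ continuous family $(\psi_\phi)_{\phi\in I}$ of pure even states such that
$$\psi_\phi\approx\omega\rho^U_\phi\ \text{ on }C_\leftarrow,\qquad\psi_\phi\approx\omega\ \text{ on }C_\downarrow,\ C_\rightarrow\text{ and }C_\uparrow.\tag{3}$$

Write $\hat\omega=\omega\otimes\omega'=\omega_0\alpha$ on $\hat{\mathcal A}=\mathcal A\otimes\mathcal A'$, with $\omega_0$ a product state and $\alpha$ an LGA, and put $E=E_{\omega'}$. No symmetry of $\omega'$, $\omega_0$ or $\alpha$ is assumed.

Let $p_x\in\hat{\mathcal A}_{\{x\}}$ be the even rank-one projection with $\omega_0(p_x)=1$, and let $n_x=1-p_x$. For finite $X$, the projection $p_X=\prod_{x\in X}p_x$ has rank one in the matrix algebra $\hat{\mathcal A}_X$, and
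$$p_XAp_X=\omega_0(A)\,p_X\qquad(A\in\hat{\mathcal A}_X).\tag{4}$$

**Proposition 2 (existence).** *There is a time-independent interaction $D$ on $\mathcal A$ such that $\omega\alpha^D_\phi$ is a flux family over every compact interval.*

*Proof.* Regard $n=(n_x)$ as an interaction. For $Y\subset\mathbb Z^2$ let
$$\sigma^Y_t=\alpha^{-1}\alpha^{n^Y}_t\alpha.$$
This is a $2\pi$-periodic group of local automorphisms that preserve $\hat\omega$. For $Y=\mathbb Z^2$ we claim that
$$\int_0^{2\pi}\hat\omega\big([\sigma^{\mathbb Z^2}_t(B),A]\big)\,dt=0\qquad(A,B\in\hat{\mathcal A}).\tag{5}$$
After conjugating by $\alpha$ and approximating in norm, we may assume that $\alpha=\mathrm{id}$ and that $A,B\in\hat{\mathcal A}_X$ with $X$ finite. With $N=\sum_{x\in X}n_x$, the integrand is $\omega_0(Be^{-itN}A-Ae^{itN}B)$. Its mean is $\omega_0(Bp_XA-Ap_XB)$, which vanishes by (4). This proves (5).

Now define interactions $D(X,Y)$ on $\mathcal A$ by
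$$D(X,Y)_x=\chi_X(x)\int_0^{2\pi}E\sigma^Y_t(Q_x)\,\frac{dt}{2\pi},\qquad\text{and put}\quad D=D(U,R).\tag{6}$$
Here $Q_x$ is the charge of $\mathcal A$ alone. Since $E$ is a bimodule map,
$$\delta^{D(X,Y)}=\int_0^{2\pi}E\,\sigma^Y_t\,\delta^{Q^X}\sigma^Y_{-t}\,\frac{dt}{2\pi}.\tag{7}$$
Apply the cone rule to (7), and then use part 3 of Lemma 1. On each cone, the flow of $D$ agrees with the flow of the following interaction $D'$.

- On $C_\leftarrow$, $D'=D(U,\emptyset)=Q^U$. Its flow is $\rho^U_\phi$.
- On $C_\downarrow$, $D'=D(\emptyset,R)=0$.
- On $C_\rightarrow$, $D'=D(U,\mathbb Z^2)$. Here $\omega\delta^{D'}=0$, by (5) with $B=Q_x$.
- On $C_\uparrow$, $D'=D(\mathbb Z^2,R)$. Here $\omega\delta^{D'}=0$ by (7), because $\omega E\sigma^R_t=\hat\omega$, and $\hat\omega\delta^Q=0$ by the $U(1)$ invariance of $\omega$.

In the last three cases $\partial_\phi(\omega\alpha^{D'}_\phi)=\omega\delta^{D'}\alpha^{D'}_\phi=0$, so $\omega\alpha^{D'}_\phi=\omega$. This proves (3). The states $\omega\alpha^D_\phi$ are pure, even and weak-$*$ continuous in $\phi$. ∎

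**Proposition 3 (uniqueness).** *If $\psi_\phi$ and $\psi'_\phi$ are flux families for $\omega$ over $I$, then $\psi_\phi\simeq\psi'_\phi$ for every $\phi\in I$, and $\epsilon(\psi_\phi,\psi'_\phi)$ does not depend on $\phi$.*

*Proof.* By (S1) we may take $\psi_\phi=\omega\alpha^D_\phi$. Consider the weak-$*$ continuous family of pure even states
$$\nu_\phi=\psi'_\phi\,\alpha^D_{-\phi}\,E\,\alpha^{-1}=\big((\psi'_\phi\alpha^D_{-\phi})\otimes\omega'\big)\alpha^{-1}.$$
The same formula with $\psi_\phi$ in place of $\psi'_\phi$ gives $\omega_0$. By (S3) and (S4), it suffices to show that $\nu_\phi\simeq\omega_0$, with constant relative parity.

The four cones cover the plane, so $\psi'_\phi\approx\psi_\phi$ on $\mathbb Z^2$, and hence $\nu_\phi\approx\omega_0$ on $\mathbb Z^2$. Since $\omega_0(n_x)=0$, the numbers
$$\eta_x=\sup_{\phi\in I}\nu_\phi(n_x)^{1/2}$$
are summable. Fix $\phi$ and work in the GNS representation of $\nu_\phi$, with vector $\Xi$. Then $\|n_x\Xi\|\le\eta_x$.

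*Equivalence.* Choose a finite $X$ with $\sum_{x\notin X}\eta_x<1$. The vector $\Xi'=\prod_{x\notin X}p_x\,\Xi$ satisfies $\|\Xi-\Xi'\|\le\sum_{x\notin X}\eta_x<1$, so it is nonzero. In the matrix algebra $\hat{\mathcal A}_X$ we can write $1=\sum_jB_j^*p_XB_j$. Hence some $p_XB_j\Xi'$ is nonzero. Call its normalization $\Omega$.

The $p_x$ with $x\notin X$ are even, so they commute with $B_j$. Thus $p_x\Omega=\Omega$ for every $x\in\mathbb Z^2$. By (4), $\Omega$ represents $\omega_0$, so $\nu_\phi\simeq\omega_0$.

*Parity.* Let $Z_x\in\hat{\mathcal A}_{\{x\}}$ be the parity unitary of the site $x$, with its sign chosen so that $Z_xp_x=p_x$. Put $Z^{(r)}=\prod_{|x|\le r}Z_x$. For $A\in\hat{\mathcal A}_{B(0,r)}$ we have $Z^{(r)}A\Omega=\theta(A)\Omega$. So $Z^{(r)}\to\Theta_{\omega_0}$ strongly, and $\nu_\phi(Z^{(r)})\to\epsilon(\omega_0,\nu_\phi)$. Since $Z_x-1=(Z_x-1)n_x$, telescoping gives
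$$|\epsilon(\omega_0,\nu_\phi)-\nu_\phi(Z^{(r)})|\le2\sum_{|x|>r}\eta_x.$$
Thus $\phi\mapsto\epsilon(\omega_0,\nu_\phi)$ is a uniform limit of continuous functions. It takes values in $\{\pm1\}$, so it is constant. ∎

## 5. The index, and the proof of (a)–(c)

**Lemma 4.** *If a pure even state $\psi$ satisfies (3) with $\phi=\pi$, then $\psi^\tau\simeq\psi$ and $\kappa(\psi)=\pm1$.*

*Proof.* Both $\tau$ and $\rho_{\pi/2}$ are local, preserve $\omega$, and commute with $\rho^U_\pi$. So $\psi^\tau$ and $\psi\rho_{\pi/2}$ also satisfy (3). By Proposition 3 with $I=\{\pi\}$, both are equivalent to $\psi$. Hence $\tau$ and $\rho_{\pi/2}$ are implemented in the GNS space of $\psi$, by an antiunitary $T$ and a unitary $V$.

Both $V^2$ and $T^2$ implement $\theta$, so we may choose the phase of $V$ such that $V^2=T^2$. From $\tau\rho_{\pi/2}\tau^{-1}=\rho_{-\pi/2}$ we get $TVT^{-1}=cV^{-1}$ with $|c|=1$. Conjugating by $T$ again gives
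$$V=T^2VT^{-2}=\bar c\,(cV^{-1})^{-1}=\bar c^{\,2}V,$$
so $c^2=1$. Therefore $T^2=TV^2T^{-1}=c^2V^{-2}=T^{-2}$, which says that $\kappa(\psi)^2=1$. ∎

**Definition.** Choose any flux family for $\omega$ over $[0,\pi]$ with $\psi_0=\omega$, and set
$$\operatorname{Ind}(\omega)=\kappa(\psi_\pi)\in\{\pm1\}.$$

Such a family exists by Proposition 2. Any two have relative parity $+1$ at $\phi=0$, and hence at $\phi=\pi$ by Proposition 3. By (S1) they give the same value. The notion of flux family involves none of $\omega'$, $\omega_0$ and $\alpha$, so the index depends only on $\omega$.

**Proof of (a).** If $\omega$ is a symmetric product state, then $\omega\rho^U_\phi$ has the same one-site restrictions as $\omega$, so it equals $\omega$. The constant family $\psi_\phi=\omega$ is therefore a flux family, and $\kappa(\omega)=1$ by (S2). ∎

**Proof of (b).** A stack of SRE states is SRE, so $\omega_1\otimes\omega_2$ is invertible. Let $\psi^1_\phi$ and $\psi^2_\phi$ be flux families starting at $\omega_1$ and $\omega_2$. Since $\psi\otimes\psi'=\psi E_{\psi'}$, agreement on a cone survives stacking with any family of even states. Applying this to one factor at a time shows that $\psi^1_\phi\otimes\psi^2_\phi$ is a flux family for $\omega_1\otimes\omega_2$. Now use (S4) and Lemma 4. ∎

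**Proof of (c).** By (a) and (b), it suffices to compare $\omega$ with $\omega\beta$, where $\beta=\alpha^G_s$ and $G$ is symmetry preserving. Put $\beta_R=\alpha_s^{G^R}$ and $\beta_L=\beta\beta_R^{-1}$. Both commute with $\tau$ and with every $\rho_\phi$. Define
$$\beta_\phi=\rho^U_{-\phi}\,\beta_L\,\rho^U_\phi\,\beta_R.$$
The cone rule gives the following.

- On $C_\leftarrow$ we have $\beta_R\approx\mathrm{id}$ and $\beta_L\approx\beta$, so $\beta_\phi\approx\rho^U_{-\phi}\beta\rho^U_\phi$.
- On $C_\rightarrow$ we have $\beta_R\approx\beta$ and $\beta_L\approx\mathrm{id}$, so $\beta_\phi\approx\beta$.
- On $C_\uparrow$ and $C_\downarrow$ we have $\rho^U_\phi\approx\rho_\phi$ and $\rho^U_\phi\approx\mathrm{id}$ respectively, so $\beta_\phi\approx\beta$.

Hence, if $\psi_\phi$ is a flux family for $\omega$ starting at $\omega$, then $\psi_\phi\beta_\phi$ is a flux family for $\omega\beta$ starting at $\omega\beta$. Every factor of $\beta_\pi$ commutes with $\tau$. So $\kappa(\psi_\pi\beta_\pi)=\kappa(\psi_\pi)$ by (S3). ∎

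## 6. Free fermions: proof of (d)

Let $\omega_P$ be an AII state. It is symmetric by (1).

### Invertibility

On two copies of the one-particle space, let
$$K=(1-P)\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The kernel of $K$ decays rapidly. So, with $e_{x,i}$ the standard basis,
$$F_x=\tfrac12\sum_i\big(a^*(Ke_{x,i})a(e_{x,i})+\text{h.c.}\big)$$
is an interaction. Its flow is $a^*(u)\mapsto a^*(e^{itK}u)$.

The unitary $e^{i\pi K/2}$ is the identity on $\operatorname{ran}P\otimes\mathbb C^2$. On $\ker P\otimes\mathbb C^2$ it swaps the two copies, up to a phase. Hence
$$\omega_{1\oplus0}\,\alpha^F_{\pi/2}=\omega_{P\oplus(1-P)}=\omega_P\otimes\omega_{1-P}.$$
Since $\omega_{1\oplus0}$ is a product state, $\omega_P$ is invertible.

### Fermi seas are flux states

For $\lambda\in(0,1)$ let $P^\lambda_\phi=\chi_{(-\infty,\lambda)}(H_\phi)$.

**Lemma 5.** *The essential spectrum of $H_\phi$ lies in $\{0,1\}$. For each $\lambda\in(0,1)$, the states $\omega_{P^\lambda_\phi}$ satisfy (3) with $\omega=\omega_P$, uniformly in $\phi$.*

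*Proof.* Let $x\ne0$ range over one of the four cones. Put $P'=e^{-i\phi\chi_U}Pe^{i\phi\chi_U}$ if the cone is $C_\leftarrow$, and $P'=P$ otherwise. Then $\omega_{P'}$ is the state prescribed by (3) on that cone. Let $\chi$ and $\chi'$ be the one-particle projections onto $B(x,|x|/4)$ and $B(x,|x|/2)$. Write $\doteq$ for equality up to an operator of norm $O(|x|^{-\infty})$, uniformly in $\phi$.

*One-particle estimate.* Let $M=1-H_\phi$. By (2), $M(y,z)=P'(y,z)$ whenever $|y-x|<|x|$ and $|z-x|<|x|$. Both kernels decay rapidly away from the diagonal. So $M\chi'\doteq P'\chi'$ and $P'\chi\doteq\chi'P'\chi$, and therefore
$$M^2\chi\doteq M\chi'P'\chi\doteq P'\chi'P'\chi\doteq P'^{\,2}\chi=P'\chi\doteq M\chi.$$
In particular, $H_\phi^2-H_\phi=M^2-M=\sum_x(M^2-M)\chi_{\{x\}}$ is a norm-convergent sum of finite-rank operators. It is thus compact, which proves the first claim.

Let $h(t)=1/(t-1)$ for $t<\lambda$ and $h(t)=1/t$ for $t\ge\lambda$. This function is bounded, and
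$$P^\lambda_\phi-M=h(H_\phi)\,(H_\phi^2-H_\phi).\tag{8}$$
Hence $P^\lambda_\phi\chi\doteq M\chi\doteq P'\chi$.

*Many-body estimate.* Put $\Delta=P^\lambda_\phi-P'$ and $S_t=P'+t\Delta$ for $0\le t\le1$. Let $(e_i)$ be an orthonormal basis of $\operatorname{ran}\chi$. For even $A\in\mathcal A_{B(x,|x|/4)}$,
$$\frac d{dt}\,\omega_{S_t}(A)=\sum_{i,j}\langle e_i,\Delta e_j\rangle\;\omega_{S_t}\big(\{a(e_j),[A,a^*(e_i)]\}\big).\tag{9}$$
It suffices to check this on the monomials in (1). If $k\ne l$, both sides vanish. If $k=l$, the anticommutation relations turn the right side into
$$\sum_{p,q}(-1)^{p+q}\langle v_p,\Delta u_q\rangle\,\omega_{S_t}(A_{pq}),$$
where $A_{pq}$ is $A$ with $a(v_p)$ and $a^*(u_q)$ deleted. This is the cofactor formula for the derivative of the determinant.

The sum in (9) has $O(|x|^4)$ terms, each bounded by $4\|\Delta\chi\|\|A\|$. Integrating over $t$ gives
$$|\omega_{P^\lambda_\phi}(A)-\omega_{P'}(A)|\le O(|x|^{-\infty})\,\|A\|.$$
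Every element of $L_x(f)$ lies within $f(|x|/4)$ of such elements $A$, so (3) follows. ∎

### Counting level crossings

Let $P_1\le P_2$ be projections whose difference has finite rank, and let $u_1,\dots,u_r$ be an orthonormal basis of $\operatorname{ran}(P_2-P_1)$. Apply $a^*(u_1)\cdots a^*(u_r)$ to the GNS vector of $\omega_{P_1}$. The resulting unit vector is annihilated by $a^*(u)$ for $u\in\operatorname{ran}P_2$ and by $a(u)$ for $u\in\ker P_2$, so it represents $\omega_{P_2}$. Therefore
$$\epsilon(\omega_{P_1},\omega_{P_2})=(-1)^{\operatorname{rank}(P_2-P_1)}.\tag{10}$$

The path $H_\phi$ is norm continuous, and by Lemma 5 its spectrum in $(0,1)$ is discrete. By compactness, there are a partition $0=\phi_0<\dots<\phi_m=\pi$ and levels $\lambda_j\in(\mu,1)$ such that $\lambda_j\notin\operatorname{spec}H_\phi$ for all $\phi\in I_j=[\phi_{j-1},\phi_j]$. Put $r_j(\phi)=\operatorname{rank}(P^{\lambda_j}_\phi-P^\mu_\phi)$. By the definition of spectral flow [12],
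$$\mathrm{SF}_\mu=\sum_{j=1}^m\big(r_j(\phi_j)-r_j(\phi_{j-1})\big).$$

Let $\psi_\phi$ be a flux family for $\omega_P$ over $[0,\pi]$ with $\psi_0=\omega_P$. On $I_j$ the projection $P^{\lambda_j}_\phi$ is norm continuous. By Lemma 5, its quasi-free states form a flux family over $I_j$. By Proposition 3 and (10), the sign
$$s(\phi)=\epsilon(\psi_\phi,\omega_{P^\mu_\phi})$$
is defined, and
$$(-1)^{r_j(\phi)}s(\phi)=\epsilon\big(\psi_\phi,\omega_{P^{\lambda_j}_\phi}\big)$$
is constant on $I_j$. Since $P^\mu_0=P$, we have $s(0)=1$. Multiplying over $j$ gives $s(\pi)=(-1)^{\mathrm{SF}_\mu}$.

Finally, $H_\pi$ commutes with $\mathcal T$. So $\omega_{P^\mu_\pi}$ is time-reversal invariant, and $\kappa(\omega_{P^\mu_\pi})=1$ by (S2). By (S1),
$$\operatorname{Ind}(\omega_P)=\kappa(\psi_\pi)=s(\pi)\,\kappa(\omega_{P^\mu_\pi})=(-1)^{\mathrm{FKM}(P)}.$$
This proves (d) and completes the proof of the theorem. ∎

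**Remark (comparison with the index of [1]).** For a symmetric SRE state $\omega$, the paper [1] constructs a quasi-adiabatic interaction $J$ such that $\omega\alpha^J_\phi=\omega\rho^U_\phi$ and $\|J_x\|=O(|x_2|^{-\infty})$. Its defect states are obtained from $\omega$ by the flow of $J$ restricted to $\{x_1<0\}$. The restricted derivation agrees with $\delta^J$ on $C_\leftarrow$ and with $0$ on the other three cones. By Lemma 1 these defect states form a flux family, and the index of [1] is $\kappa$ of its endpoint. So the two indices coincide on SRE states and, by (a) and (b), on stably SRE states.
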